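# Matrix Denoising with Unknown Noise Covariance: Whitening is Minimax Among All Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

A matrix of fixed rank $r$ is observed in Gaussian noise of unknown row covariance, together with noise-only samples, and all dimensions grow proportionally. Gavish, Leeb and Romanov found the best denoiser of Whiten-Shrink-reColor (WSC) form and asked for tight lower bounds on arbitrary procedures. We compute the exact asymptotic minimax mean square error over all estimators, on the class of all signals and covariances that share the parameters entering the WSC risk. WSC attains it. The lower bound holds even if the covariance is known up to a perturbation of rank $2r$. We also show that the F-matrix detection threshold, power envelope and factor estimates are minimax among all procedures. The Hunt–Stein theorem is unavailable here, and we replace it by proper priors under which the row space of the data is exactly sufficient.

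## 1 Introduction

Many measurement problems ask for a low-rank $p$-by-$n$ matrix $X$ from an observation $Y=X+\text{noise}$, where the noise columns are independent and have a covariance $\Sigma$ far from the identity. Often $\Sigma$ is unknown, but one can record $m$ columns of noise alone. When $m$ is comparable to $p$, these columns do not determine $\Sigma$ consistently.

In the spiked model, optimal singular value shrinkage is well understood, both without whitening [5, 15] and after whitening by a known $\Sigma$ [11]. Gavish, Leeb and Romanov [6] treated noise-only samples. Their Whiten-Shrink-reColor (WSC) denoiser whitens by the noise sample covariance, shrinks the singular values of the resulting spiked F-matrix, and undoes the whitening. Its asymptotic risk depends on $(X,\Sigma)$ only through the signal energies $\sigma_k^2$, the whitened signal strengths $\ell_k$, and the mean noise variance $\mu$. In their conclusion, they see no reason for WSC to be optimal among all procedures, and they propose finding tight lower bounds.

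There are two good grounds for this doubt:

1. *Whitening discards information.* For known $\Sigma$ and an isotropic signal prior, Zhang and Mondelli [19] showed that whitening and shrinkage is not Bayes optimal.
2. *Invariance does not imply minimaxity.* F-matrix methods are equivariant under the general linear group, to which the Hunt–Stein theorem does not apply. The best equivariant procedure can then be beaten, as in covariance estimation [8]; see [12] for a recent instance in testing. Even the minimaxity of Hotelling's test needed special arguments [7, 17].

Accordingly, the known limits for this model concern F-matrix methods only. This is true of the threshold of Nadakuditi and Silverstein [16] and of the power envelope of Johnstone and Onatski [9]. Exact lower bounds for arbitrary estimators are available for white or known noise [13, 19], and there are replica predictions for rotationally invariant noise [4]. We know of no earlier exact lower bound for the present problem.

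**Contributions.**

1. **The minimax risk.** We find the asymptotic minimax risk in closed form and show that WSC attains it. Thus no estimator has a better guarantee in terms of $(\ell_k,\sigma_k,\mu)$. If $m\le p$, the zero estimator is minimax, however strong the signal.
2. **A substitute for the Hunt–Stein theorem.** Any procedure for testing, or for estimating the right factors, can be converted to an invariant one at an asymptotically negligible cost. Hence the limits in [9, 16] bind all procedures.

Our starting point is a device of Kiefer and Schwartz [10], who used priors with $\Sigma^{-1}=I+\eta\eta^\top$ to prove that classical invariant tests are admissible. We show that in high dimension such priors can be tuned to concentrate on any prescribed signal strength. They are not least favorable for denoising by themselves, so we couple them to a second block of rows that carries all of the loss.

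**Paper outline.** Section 2 describes the model and the estimator, and Section 3 states the results. Section 4 collects facts on F-matrices. Section 5 contains the proofs, with one random matrix computation left to the Appendix. Section 6 concludes.

## 2 Notation and problem setup

### 2.1 Observation model

We observe
$$Y=X+n^{-1/2}\Sigma^{1/2}Z\in\mathbb R^{p\times n},\qquad R'=\Sigma^{1/2}Z'\in\mathbb R^{p\times m},\tag{2.1}$$
where $Z,Z'$ are independent standard Gaussian matrices. The matrices $X$ and $\Sigma\succ0$ are deterministic, and $r=\operatorname{rank}X$ is fixed. We assume $p/n\to\gamma\in(0,\infty)$ and $p/m\to\beta\in(0,1)$.

The SVD of $\Sigma^{-1/2}X$ gives a decomposition $X=\sum_{k\le r}u_kv_k^\top=UV^\top$, where $V^\top V=I$ and $U^\top\Sigma^{-1}U$ is diagonal with decreasing entries. Fix $\ell_1>\dots>\ell_r>0$ and $\sigma_1,\dots,\sigma_r,\mu>0$. In the notation of [6], $\ell_k=\tau_k\sigma_k^2$.

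Let $\mathcal Q_p(\delta,\kappa)$ be the set of pairs $(X,\Sigma)$ with
$$|u_k^\top\Sigma^{-1}u_k-\ell_k|\le\delta\quad(k\le r),\qquad \operatorname{cond}(\Sigma)\le\kappa .$$
Let $\mathcal P_p(\delta,\kappa)$ be the subset on which also
$$\big|\|u_k\|^2-\sigma_k^2\big|\le\delta\quad(k\le r),\qquad |p^{-1}\operatorname{tr}\Sigma-\mu|\le\delta .$$
Nothing else is assumed about the signal directions or about $\Sigma$. The minimax risk, over all measurable estimators, is
$$\mathcal M_p(\delta,\kappa)=\inf_{\widehat X}\ \sup_{\mathcal P_p(\delta,\kappa)}\mathbb E\|\widehat X(Y,R')-X\|_F^2 .$$

### 2.2 Key definitions

Put
$$D(\ell)=\ell^2-\gamma-\beta(1+\ell)^2,\qquad H(\ell)=\ell-\beta(1+\ell).$$
The positive root of $D$ is the F-matrix threshold
$$\ell_*=\frac{\beta+\sqrt{\beta+\gamma-\beta\gamma}}{1-\beta}.$$
For $\ell>\ell_*$ both $D$ and $H$ are positive, and we define
$$\theta^2(\ell)=\frac{(1+\ell)(\ell+\gamma)}{H},\qquad q(\ell)=\frac{D}{(1+\ell)H},\qquad \nu(\ell)=\frac{\gamma(1+\ell)H+\beta(\ell+\gamma)}{D},$$
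$$a(\ell)=\frac{1+\ell}{\ell}\sqrt{q(\ell)},\qquad b(\ell)=a(\ell)\sqrt{\nu(\ell)} .$$
Set $q(\ell)=0$ for $\ell\le\ell_*$. Let $\theta_{\max}=\theta(\ell_*)$ and $r^*=\#\{k:\ell_k>\ell_*\}$. Finally,
$$\boxed{\ \mathcal R=\sum_{k\le r}\sigma_k^2-\sum_{k\le r^*}\frac{q(\ell_k)\,\sigma_k^4}{\sigma_k^2+\mu\,\nu(\ell_k)}\ }\tag{2.2}$$

Write $N=n+m$, $\alpha=\lim n/N=\beta/(\beta+\gamma)$ and $c=\lim p/N=\alpha\gamma=(1-\alpha)\beta$. The pooled data matrix is $W=[\sqrt n\,Y,\ R']\in\mathbb R^{p\times N}$, and $\Pi$ is the orthogonal projector onto its row space. We identify $\mathbb R^n$ with the range of the projector $P$ onto the first $n$ coordinates of $\mathbb R^N$. Random quantities converge in probability, and $C$ denotes constants independent of $p$.

### 2.3 Description of the estimator

Let $\widehat\Sigma=R'R'^\top/m$ and $\hat\mu=p^{-1}\operatorname{tr}\widehat\Sigma$. Let $(\hat\theta_k^2,\hat v_k)$ be the eigenpairs of $Y^\top\widehat\Sigma^{-1}Y$, in decreasing order. A WSC denoiser has the form $\sum_k\omega_kY\hat v_k\hat v_k^\top$.

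Fix a rank bound $\bar r\ge r$ and a margin $\epsilon>0$, with $\epsilon<\theta(\ell_{r^*})-\theta_{\max}$ if $r^*\geq1$. For each $k\le\bar r$ with $\hat\theta_k>\theta_{\max}+\epsilon$, let $\hat\ell_k>\ell_*$ solve $\theta(\hat\ell_k)=\hat\theta_k$. Summing over these $k$, set
$$\widehat X^{\rm WSC}=\sum_k\hat\omega_kY\hat v_k\hat v_k^\top,\qquad \hat\omega_k=\frac{\hat\ell_k}{1+\hat\ell_k}\Big(1-\frac{\hat\mu\,b(\hat\ell_k)^2}{\|Y\hat v_k\|^2}\Big)_+ .\tag{2.3}$$
These weights consistently estimate the loss-minimizing ones, as do those of [6]. So (2.3) is a simplified form of their estimator, and (2.2) is a closed form for its asymptotic risk.

## 3 Main results

### 3.1 The minimax risk

**Theorem 1.** *Let $\kappa_p\to\infty$ at any rate, where $\kappa_p=\infty$ is allowed.*

*(a) For every $\delta>0$, $\ \liminf_p\mathcal M_p(\delta,\kappa_p)\ge\mathcal R$. This remains true if the class is restricted to covariances with $\operatorname{rank}(\Sigma-\Sigma_0)\le 2r$, for a certain known diagonal matrix $\Sigma_0$.*

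*(b) $\lim_{\delta\to0}\limsup_p\mathcal M_p(\delta,\kappa_p)=\mathcal R$, and a WSC denoiser with deterministic weights attains this value.*

*(c) If $\kappa_p=o(p)$, the data-driven estimator (2.3) attains it as well:*
$$\lim_{\delta\to0}\limsup_{p\to\infty}\ \sup_{\mathcal P_p(\delta,\kappa_p)}\mathbb E\|\widehat X^{\rm WSC}-X\|_F^2=\mathcal R .$$

Since $\kappa_p$ may grow arbitrarily slowly, a diagonal argument shows that a fixed large condition number already brings the minimax risk as close to $\mathcal R$ as we like. The second claim in (a) says that uncertainty about $2r$ directions of $\Sigma$ costs as much as total ignorance.

**Corollary 2.** *Suppose instead that $m\le(1+o(1))p$, where $m=0$ is allowed. Then the minimax risk tends to $\sum_k\sigma_k^2$ as $p\to\infty$ and then $\delta\to0$. This is the risk of $\widehat X=0$.*

### 3.2 Detection and recovery of the right factors

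For problems that involve only $V$, a fixed and explicit condition number suffices. Put
$$\kappa_0=\frac{1+\alpha\max_k\ell_k}{1-c}.$$
Let the rows of $Q$ be an orthonormal basis of the row space of $W$. Independently draw $S^\circ\sim\mathrm{Wishart}_p(N-r,I)$ and a Haar matrix $O\in O(p)$, and form the synthetic sample
$$W^\circ=(S^\circ)^{1/2}OQ .$$
Applying any procedure to $W^\circ$ gives an invariant randomized procedure. The law of $W^\circ$ depends on $(X,\Sigma)$ only through $X^\top\Sigma^{-1}X$. When this matrix equals $V\Lambda V^\top$, we write $\mathbb E_{\Lambda,V}$ for the expectation.

**Theorem 3.** *Let $\Lambda_0=\operatorname{diag}(\ell_1,\dots,\ell_r)$, where now the $\ell_k\ge0$ are arbitrary. Fix $\kappa>\kappa_0$ and $\delta>0$. There are laws $\pi_p$ converging weakly to the point mass at $\Lambda_0$, and numbers $\epsilon_p\to0$, with the following property. For every $V$ with orthonormal columns and every measurable $L$ with values in $[0,1]$,*
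$$\int\mathbb E_{\Lambda,V}L(W^\circ)\,\pi_p(d\Lambda)\le\sup_{U,\Sigma}\ \mathbb E_{UV^\top,\Sigma}\,L(W)+\epsilon_p .$$
*The supremum is over $\operatorname{cond}(\Sigma)\le\kappa$ and $(1-\delta)\Lambda_0\preceq U^\top\Sigma^{-1}U\preceq(1+\delta)\Lambda_0$.*

One should think of $L$ as the loss of a procedure when the truth is $V$. The bound holds for each $V$ separately, so it also applies when $V$ is known to be sparse, binary or otherwise structured.

**Corollary 4.** *Fix $\kappa>\kappa_0$, with the $\ell_k$ as in Section 2.1.*

*(a) For every $\delta>0$ and every unit-vector estimator $\hat v$,*
$$\limsup_p\ \inf_{\mathcal Q_p(\delta,\kappa)}\mathbb E\langle\hat v,v_k\rangle^2\le q(\ell_k).$$
*The eigenvector $\hat v_k$ attains this bound as $\delta\to0$.*

*(b) Let $r=1$. Consider testing $X=0$, $\operatorname{cond}(\Sigma)\le\kappa$, against $\mathcal Q_p(\delta,\kappa)$. If $\ell_1>\ell_*$ and $\delta$ is small, the largest-root test is uniformly consistent. If $\ell_1<\ell_*$ and $\gamma<1$, the maximin power over all tests of level $\mathsf a$ tends, as $p\to\infty$ and then $\delta\to0$, to*
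$$\Phi\big(\Phi^{-1}(\mathsf a)+\varsigma\big),\qquad \varsigma^2=-\frac12\log\Big(1-\frac{(\beta+\gamma-\beta\gamma)\,\ell_1^2}{(\beta+\gamma+\beta\ell_1)^2}\Big).$$

Here $\Phi$ is the normal distribution function. The formula is the envelope of [9]. What is new is that non-invariant tests cannot exceed it.

## 4 Background on F-matrices

Let $B$ be $P\Pi P$, viewed as an operator on $\mathbb R^n$. Then $B=F(I+F)^{-1}$ with $F=(n/m)Y^\top\widehat\Sigma^{-1}Y$, so $B$ has the eigenvectors $\hat v_j$. We call its eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$. Under this change of variables, $\theta^2(\ell)$ becomes $\lambda(\ell)$, where
$$\lambda(\ell)=\frac{(1+\ell)(c+\alpha\ell)}{\ell(1+\alpha\ell)},\qquad 1-\lambda(\ell)=\frac{(1-\alpha)H(\ell)}{\ell(1+\alpha\ell)} .\tag{4.1}$$
The classical null theory [18, 1, 2], summarized in [6, Section 4], takes the following form.

**Proposition 5.** *If $X=0$, the spectral distribution of $B$ converges to a law $\mathsf w$ with mean $c$. The right endpoint of its support is $\lambda_+=\big(\sqrt{\alpha(1-c)}+\sqrt{c(1-\alpha)}\big)^2<1$, and $\|B\|\to\lambda_+$. For $z>\lambda_+$, the function $\phi(z)=\int\frac{1-t}{z-t}\,d\mathsf w(t)$ is the smaller root of*
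$$\alpha z\phi^2-(z+\alpha-c)\phi+1-c=0 .\tag{4.2}$$

We also need the spiked case. The limits in (i) and (ii) below are due to [16, 6]. The Appendix derives them in our closed form and proves (iii).

**Proposition 6.** *Let $\Sigma=I$ and $X=UV^\top$, with $V^\top V=I$ and $U^\top U\to\operatorname{diag}(\ell_k)$. Let $\mathbf e_k$ be the standard basis of $\mathbb R^r$, and choose the signs of the $\hat v_k$ suitably.*

*(i) For $k\le r^*$, $\hat\lambda_k\to\lambda(\ell_k)$ and $V^\top\hat v_k\to\sqrt{q(\ell_k)}\,\mathbf e_k$. Also $\hat\lambda_{r^*+1}\to\lambda_+$.*

*(ii) For every fixed $k$, $Y\hat v_k=U\mathbf a_k+b_kg_k$. Here $g_k$ is uniform on the unit sphere of $\operatorname{col}(U)^\perp$ and independent of $(\mathbf a_k,b_k,\hat v_k)$. For $k\le r^*$, $\mathbf a_k\to a(\ell_k)\mathbf e_k$ and $b_k\to b(\ell_k)$.*

*(iii) For every $\epsilon'>0$ there is $\zeta>0$ such that $\sum_{r^*<j\le\zeta n}\|V^\top\hat v_j\|^2\le\epsilon'$ with probability tending to one.*

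Whitening by the true $\Sigma$ does not change $\Pi$. So (i) and (iii) hold for any $\Sigma$, with $U^\top\Sigma^{-1}U$ in place of $U^\top U$.

## 5 Proofs of main results

### 5.1 A prior under which the row space is sufficient

Let $p'/N\to c$, and define the diagonal matrices
$$J_0=\operatorname{diag}\Big(\frac{c+\alpha\ell_k}{1+\alpha\ell_k}\Big),\qquad T=\alpha\operatorname{diag}(\ell_k)\,J_0^{-1}.$$
For $\eta\in\mathbb R^{p'\times r}$, put $\Sigma_\eta=(I+\eta\eta^\top)^{-1}$ and $J=\eta^\top\Sigma_\eta\eta$. Draw $\eta$ from the density proportional to
$$\det(\Sigma_\eta)^{N/2}\exp\big(\tfrac N2\operatorname{tr}TJ\big).$$
For $V$ with orthonormal columns in $\mathbb R^n\subset\mathbb R^N$, let
$$W_1=\sqrt N\,\Sigma_\eta\eta\,T^{1/2}V^\top+\Sigma_\eta^{1/2}Z_1\in\mathbb R^{p'\times N},\tag{5.1}$$
where $Z_1$ is standard Gaussian. Given $\eta$, this is the model (2.1) in dimension $p'$. Its matrix $U^\top\Sigma^{-1}U$ equals
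$$\Lambda=(N/n)\,T^{1/2}JT^{1/2}.$$
In Sections 5.1 and 5.2, the objects $\Pi,\hat\lambda_j,\hat v_j$ are computed from $W_1$.

**Lemma 7.** *For large $N$ the prior is proper, and the following hold.*

*(i) $J\to J_0$. Hence $\Lambda\to\operatorname{diag}(\ell_k)$ and $\operatorname{cond}(\Sigma_\eta)\to\kappa_0$.*

*(ii) Given $V$, the density of $W_1$ is, up to a constant that does not depend on $V$,*
$$\det(W_1W_1^\top)^{-r/2}\exp\big(-\tfrac12\|W_1\|_F^2+\tfrac N2\operatorname{tr}TV^\top\Pi V\big).$$

*(iii) Given $(V,W_1)$, the matrix $N^{-1/2}W_1^\top\eta$ has the law of $\Pi(VT^{1/2}+N^{-1/2}G)$, where $G$ is an $N\times r$ standard Gaussian matrix.*

*Proof.* We have $I-J=(I+\eta^\top\eta)^{-1}$. The standard matrix Beta change of variables [14] shows that $J$ has density proportional to
$$\det(J)^{(p'-r-1)/2}\det(I-J)^{(N-p'-r-1)/2}e^{N\operatorname{tr}TJ/2},\qquad 0\prec J\prec I .$$
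This is integrable for large $N$. By Laplace's method, $J$ converges to the maximizer of the strictly concave function
$$c\log\det J+(1-c)\log\det(I-J)+\operatorname{tr}TJ .$$
The stationarity equation $cJ^{-1}-(1-c)(I-J)^{-1}+T=0$ is solved by $J_0$. Since $\operatorname{cond}(\Sigma_\eta)=\|(I-J)^{-1}\|$, this proves (i).

The Gaussian likelihood of $W_1$ contains the factor $\det(\Sigma_\eta)^{-N/2}e^{-N\operatorname{tr}TJ/2}$, which the prior cancels. The joint density of $(\eta,W_1)$ is therefore proportional to
$$\exp\Big(-\tfrac12\|W_1\|_F^2-\tfrac12\|W_1^\top\eta\|_F^2+\sqrt N\,\langle W_1^\top\eta,\,VT^{1/2}\rangle\Big).$$
The map $\eta\mapsto W_1^\top\eta$ is a linear bijection onto the matrices with columns in the range of $\Pi$. Its Jacobian is $\det(W_1W_1^\top)^{r/2}$. Completing the square gives (iii), and integrating gives (ii). ∎

From now on, except in the proof of Theorem 3, $V$ is uniformly distributed and independent of $\eta$. By (ii), its posterior density with respect to the uniform law is proportional to
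$$\exp\Big(\tfrac N2\sum_j\hat\lambda_j\,o_j^\top To_j\Big),\qquad o_j=V^\top\hat v_j .\tag{5.2}$$
Proposition 6 applies conditionally on $(\eta,V)$, by Lemma 7(i).

The next lemma shows that, outside the outliers, $V$ is spread over a positive fraction of the eigenvectors. Put $f_K(x)=x\min(1,Kx)$.

**Lemma 8.** *If $1\le K=o(n)$, then $\mathbb E\sum_{j>r^*}f_K(\|o_j\|^2)\to0$.*

*Proof.* Condition on $W_1$, put $w_j=o_j^\top To_j$, and fix $i<j$. Rotations in the plane of $\hat v_i$ and $\hat v_j$ preserve the uniform law. Along an orbit of these rotations, for a suitable angle $\varphi$,
$$w_i=\bar w+\tilde w\cos\varphi,\qquad w_j=\bar w-\tilde w\cos\varphi,\qquad 0\le\tilde w\le\bar w .$$
By (5.2), $\varphi$ has density proportional to $e^{s\cos\varphi}$ with $s\ge0$. In particular $\mathbb E\cos\varphi\ge0$. Integrating the derivative of $(1-\cos\varphi)\sin\varphi\,e^{s\cos\varphi}$ over the circle gives
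$$\mathbb E[1+\cos\varphi-2\cos^2\varphi]=s\,\mathbb E[(1-\cos\varphi)\sin^2\varphi]\ge0 .$$
Therefore, on each orbit,
$$\mathbb E[3w_iw_j-w_j^2]=2\,\mathbb E[\bar w^2+\bar w\tilde w\cos\varphi-2\tilde w^2\cos^2\varphi]\ge2\tilde w^2\,\mathbb E[1+\cos\varphi-2\cos^2\varphi]\ge0 .$$
Average over orbits and sum over $i<j$. Since $\sum_iw_i=\operatorname{tr}T$, we obtain $(j-1)\mathbb Ew_j^2\le3\operatorname{tr}T\cdot\mathbb Ew_j$. As $T\succ0$, it follows that
$$\mathbb E\sum_{j>\zeta n}f_K(\|o_j\|^2)\le CK\sum_{j>\zeta n}\mathbb Ew_j^2\le\frac{CK}{\zeta n}\to0$$
for every fixed $\zeta>0$. The terms with $r^*<j\le\zeta n$ are controlled by Proposition 6(iii) and the bound $\sum_j\|o_j\|^2=r$. ∎

### 5.2 Proof of Theorem 1(a)

The least favorable prior has two blocks of rows. The upper block follows (5.1) and is scaled down, so it carries information but no loss. The lower block is short and scaled up, so it carries all of the loss. Its noise is correlated with the upper noise in the signal directions.

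**Step 1: the prior.** Let $\kappa'=\min(\kappa_p,p)$, and set
$$K=\lceil p\,\kappa'^{-1/3}\rceil,\qquad \rho_1=\kappa'^{-1/3},\qquad \rho_2=\mu p/K .$$
Then $K\to\infty$, $K=o(p)$, $\rho_1\to0$ and $\rho_2/\rho_1=o(\kappa_p)$. Draw $(V,\eta,W_1)$ as above, with $p'=p-K$.

Fix $M>0$. Independently draw $\Theta,\Psi\in\mathbb R^{K\times r}$ with independent centered Gaussian entries. The entries in column $k$ of $\Theta$ have variance $S_k=\sigma_k^2/(\gamma\mu)$, and those of $\Psi$ have variance $M$. With an independent standard Gaussian $Z_2$, put
$$\Omega=N^{-1/2}W_1^\top\eta-VT^{1/2}J_0,\qquad W_2=\Theta V^\top+\Psi\Omega^\top+Z_2,\qquad W=\begin{bmatrix}\sqrt{\rho_1}\,W_1\\ \sqrt{\rho_2}\,W_2\end{bmatrix}.$$

Substituting (5.1) gives
$$W_2=\widetilde\Theta V^\top+N^{-1/2}\Psi\eta^\top\Sigma_\eta^{1/2}Z_1+Z_2,\qquad \widetilde\Theta=\Theta+\Psi(J-J_0)T^{1/2}.$$
So, given $(V,\eta,\Theta,\Psi)$, the matrix $W$ follows the model (2.1) with $X=UV^\top$ and $\Sigma=LL^\top$, where
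$$\sqrt n\,U=\begin{bmatrix}\sqrt{\rho_1N}\,\Sigma_\eta\eta T^{1/2}\\ \sqrt{\rho_2}\,\widetilde\Theta\end{bmatrix},\qquad L=\Sigma_0^{1/2}\begin{bmatrix}\Sigma_\eta^{1/2}&0\\ N^{-1/2}\Psi\eta^\top\Sigma_\eta^{1/2}&I\end{bmatrix},$$
and $\Sigma_0=\operatorname{diag}(\rho_1I_{p-K},\rho_2I_K)$. The range of $\Sigma-\Sigma_0$ lies in $\operatorname{col}(\eta)\oplus\operatorname{col}(\Psi)$, so its rank is at most $2r$.

**Step 2: the prior concentrates on the class.** The matrix $N^{-1/2}\Psi\eta^\top\Sigma_\eta^{1/2}$ has rank at most $r$ and norm $O_{\mathbb P}(\sqrt{K/N})$. Hence $p^{-1}\operatorname{tr}\Sigma\to\mu$ and $\operatorname{cond}(\Sigma)=O_{\mathbb P}(\rho_2/\rho_1)$.

Since $\rho_1\to0$ and $\rho_2K/n\to\gamma\mu$, we have $U^\top U\to\operatorname{diag}(\sigma_k^2)$. Moreover
$$\sqrt n\,L^{-1}U=\begin{bmatrix}\sqrt N\,\Sigma_\eta^{1/2}\eta T^{1/2}\\ \Theta-\Psi J_0T^{1/2}\end{bmatrix},$$
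so $U^\top\Sigma^{-1}U=\Lambda+O_{\mathbb P}(K/n)\to\operatorname{diag}(\ell_k)$. The $\ell_k$ are distinct, so the rotation that diagonalizes this matrix tends to the identity, up to signs. Thus $(X,\Sigma)\in\mathcal P_p(\delta,\kappa_p)$ with probability tending to one.

We may project any estimator onto a fixed Frobenius ball that contains all signals in the class. Also $\mathbb E\|X\|_F^4\le C$ under the prior. It follows that $\mathcal M_p(\delta,\kappa_p)$ is at least the Bayes risk minus $o(1)$.

Keep only the loss in the lower block. Replacing $\widetilde\Theta$ by $\Theta$ costs $o(1)$, because $J$ is bounded and tends to $J_0$. For any $\sigma$-field $\mathcal F$ containing the data, we conclude that
$$\mathcal M_p(\delta,\kappa_p)\ge\sum_k\sigma_k^2-\frac{\gamma\mu}{K}\,\mathbb E\big\|\mathbb E[\Theta V^\top\mid\mathcal F]\big\|_F^2-o(1).\tag{5.3}$$

**Step 3: revealing everything but signs.** For $j\le n$, let $\mathcal E_j=\operatorname{span}(\hat v_j,\Pi\hat v_j)$. These spaces are mutually orthogonal and invariant under both $P$ and $\Pi$. Their orthogonal complement lies in $\ker P$, and we split it into eigenlines $\mathcal E_j$, $j>n$, of $\Pi$. Call $\bigoplus_{j\le r^*}\mathcal E_j$ the *outlier space* and its complement the *bulk*.

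For signs $s=(s_j)_{j>r^*}$, let $O_s$ act as $s_j$ on $\mathcal E_j$ and as the identity on the outlier space. Put $\Gamma=[V,\Omega]\in\mathbb R^{N\times2r}$. By Lemma 7(iii), we may write
$$\Omega=\Pi VT^{1/2}-VT^{1/2}J_0+N^{-1/2}\Pi G .\tag{5.4}$$
Since $O_s$ commutes with $P$ and $\Pi$, (5.2) and (5.4) show that the law of $\Gamma$ given $W_1$ is invariant under every $O_s$.

Draw $s$ uniformly, and reveal $\Gamma'=O_s\Gamma$. By the invariance, $s$ is independent of $\mathcal G=\sigma(W_1,\Gamma')$. We take $\mathcal F=\sigma(\mathcal G,W_2)$.

Let $\Gamma_j$ and $V_j$ be the projections onto $\mathcal E_j$ of $\Gamma'$ and of its first $r$ columns. Define $\Gamma_{\rm out}$ and $V_{\rm out}$ likewise. Let $\xi_i=(\vartheta_i,\psi_i)\in\mathbb R^{2r}$ be the $i$-th row of $[\Theta,\Psi]$. Given $\mathcal G$, the $i$-th row of $W_2$ has components
$$y_i^{\rm out}=\Gamma_{\rm out}\xi_i+z_i^{\rm out},\qquad y_i^{(j)}=s_j\Gamma_j\xi_i+z_i^{(j)}\quad(j>r^*),\tag{5.5}$$
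where the $\xi_i$, the signs and the standard Gaussian noises are independent.

By (5.4), $\|\Gamma_j\|_F^2\le C(\|o_j\|^2+\|G_j\|_F^2/N)$. Here $G_j$ is the projection of $G$ onto $\mathcal E_j$, and $o_j=0$ for $j>n$. Lemma 8 and $\mathbb E\|G_j\|_F^4\le C$ then give
$$\Delta:=\mathbb E\sum_{j>r^*}f_K(\|\Gamma_j\|_F^2)\to0 .$$
Put $x_j=\sum_i\|\Gamma_j\xi_i\|^2$. Since $\mathbb E(\sum_i\|\xi_i\|^2)^2\le CK^2$, we get
$$\mathbb E\sum_{j>r^*}\min(x_j,x_j^2)\le CK\Delta=o(K).\tag{5.6}$$
The same bound holds with $x_j$ replaced by the larger quantity $\bar x_j=\|\Gamma_j\|_F^2\sum_i\|\xi_i\|^2$.

**Step 4: the bulk is useless.** We show two things.

First, the bulk part of the signal cannot be estimated. Even when $\xi$ is known, the posterior mean $\bar s_j$ of $s_j$ satisfies
$$\mathbb E[\bar s_j^2\mid\mathcal G,\xi]=\mathbb E\tanh(x_j+\sqrt{x_j}\,z)\le\min(1,x_j),\qquad z\sim\mathcal N(0,1),$$
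because $\tanh$ is odd and $1$-Lipschitz. By Jensen's inequality, the bulk part of $\mathbb E[\Theta V^\top\mid\mathcal F]$ has expected squared norm at most
$$\mathbb E\sum_{j>r^*}\sum_i\|V_j\vartheta_i\|^2\min(1,x_j)\le\mathbb E\sum_{j>r^*}\min(\bar x_j,\bar x_j^2)=o(K).$$

Second, the bulk says almost nothing about $\xi$. Given $(\mathcal G,\xi)$, the bulk blocks are independent of one another and of $y^{\rm out}$. Block $j$ is a symmetric mixture of two Gaussians whose means have squared norm $x_j$. Its Kullback–Leibler divergence from the standard Gaussian is at most $x_j/2$, by convexity. It is also at most $\log(1+\chi^2)=\log\cosh x_j\le x_j^2/2$. By (5.6), the conditional mutual information satisfies
$$I(\xi;\,y^{\rm bulk}\mid\mathcal G,y^{\rm out})=o(K).$$
Given $(\mathcal G,y^{\rm out})$, the vector $\xi$ is Gaussian with covariance at most $CI$. A law at divergence $d$ from such a Gaussian has its mean within $\sqrt{2Cd}$ of the Gaussian mean, by the Donsker–Varadhan inequality for linear functions. Hence
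$$\mathbb E\big\|\mathbb E[\xi\mid\mathcal F]-\mathbb E[\xi\mid\mathcal G,y^{\rm out}]\big\|^2=o(K).$$

The rows in (5.5) are i.i.d. on the outlier space, given $\mathcal G$. The two bounds therefore give
$$\frac1K\,\mathbb E\big\|\mathbb E[\Theta V^\top\mid\mathcal F]\big\|_F^2=\mathbb E\big\|V_{\rm out}\,\mathbb E[\vartheta_1\mid\mathcal G,y_1^{\rm out}]\big\|^2+o(1).\tag{5.7}$$

**Step 5: a two-dimensional Gaussian problem.** Given $\mathcal G$, the right side of (5.7) is a bounded continuous function of $\Gamma_{\rm out}$. We compute its limit.

Fix $k\le r^*$, and write $\ell,q,\lambda$ for $\ell_k,q(\ell_k),\lambda(\ell_k)$. Choose an orthonormal basis $(\hat v_k,\hat v_k')$ of $\mathcal E_k$ such that
$$\Pi\hat v_k=\hat\lambda_k\hat v_k+\sqrt{\hat\lambda_k(1-\hat\lambda_k)}\,\hat v_k' .$$
Note that $(J_0)_{kk}=\lambda\ell/(1+\ell)$. By Proposition 6(i) and (5.4), the coordinates of $y_1^{\rm out}$ in this basis are, in the limit,
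$$\sqrt q\,\vartheta_{1k}\binom10+\psi_{1k}\,\mathbf h+\mathcal N(0,I_2),\qquad \mathbf h=\sqrt{q\,T_{kk}}\binom{\lambda/(1+\ell)}{\sqrt{\lambda(1-\lambda)}} .$$
Different values of $k$ decouple, and the spikes with $k>r^*$ do not appear.

The information about $\vartheta_{1k}$ in this observation is $I_{k}(M)=q\,[(I+M\mathbf h\mathbf h^\top)^{-1}]_{11}$. So (5.7) converges to
$$\sum_{k\le r^*}q(\ell_k)\,\frac{S_k^2I_k(M)}{1+S_kI_k(M)} .$$
Now let $M\to\infty$. By (4.1) and $(1-\alpha)/\alpha=\gamma/\beta$,
$$\frac{h_1^2}{h_2^2}=\frac{\lambda}{(1+\ell)^2(1-\lambda)}=\frac{\beta(\ell+\gamma)}{\gamma(1+\ell)H},\qquad\text{so}\qquad I_k(M)\to\frac{q}{1+h_1^2/h_2^2}=\frac{\gamma}{\nu(\ell)} .$$
Inserting this and $S_k=\sigma_k^2/(\gamma\mu)$ into (5.3) gives $\liminf_p\mathcal M_p(\delta,\kappa_p)\ge\mathcal R$. ∎

### 5.3 Proof of Theorem 1(b), (c) and Corollary 2

By (a), only the upper bounds remain. It suffices to prove them along an arbitrary sequence $(X,\Sigma)\in\mathcal P_p(\delta_p,\kappa_p)$ with $\delta_p\to0$.

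Apply Proposition 6 to $\Sigma^{-1/2}W$, which has the same $\hat v_k$. This gives
$$Y\hat v_k=U\mathbf a_k+b_k\Sigma^{1/2}g_k,\qquad \|\mathbf a_k\|+b_k\le C\|\Sigma^{-1/2}Y\| .$$
All moments of $\|\Sigma^{-1/2}Y\|$ and of $\|\Sigma^{1/2}g_k\|$ are bounded. So the loss of any WSC denoiser with boundedly many weights in $[0,1]$ is uniformly integrable. Since the $\hat v_k$ are orthonormal, that loss equals
$$\|X\|_F^2+\sum_k\Big(\omega_k^2\|Y\hat v_k\|^2-2\omega_k\langle UV^\top\hat v_k,\,Y\hat v_k\rangle\Big).\tag{5.8}$$

For (b), use deterministic weights for $k\le r^*$. The vector $g_k$ is centered and independent of $(\mathbf a_k,b_k,\hat v_k)$, and $\mathbb E\|\Sigma^{1/2}g_k\|^2\le\operatorname{tr}\Sigma/(p-r)$. The expectation of the $k$-th summand in (5.8) is therefore at most
$$\omega_k^2a^2(\sigma_k^2+\mu\nu)-2\omega_k\sqrt q\,a\,\sigma_k^2+o(1),$$
with $a,q,\nu$ evaluated at $\ell_k$. The minimum is $-q\sigma_k^4/(\sigma_k^2+\mu\nu)$, attained at
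$$\omega_k^*=\frac{\ell_k}{1+\ell_k}\cdot\frac{\sigma_k^2}{\sigma_k^2+\mu\nu}.$$
This proves (b).

For (c), we have $\|\Sigma\|=o(p)$ and $\operatorname{tr}\Sigma^2=o(p^2)$. Chebyshev's inequality gives $\|\Sigma^{1/2}g_k\|^2\to\mu$, $\ U^\top\Sigma^{1/2}g_k\to0$ and $\hat\mu\to\mu$. With probability tending to one, exactly the indices $k\le r^*$ are retained. For these, $\hat\ell_k\to\ell_k$ and $\|Y\hat v_k\|^2\to a^2\sigma_k^2+b^2\mu$, so $\hat\omega_k\to\omega_k^*$. Thus (5.8) tends to $\mathcal R$, in probability and in mean.

For Corollary 2, note that $\ell_*\to\infty$ as $\beta\uparrow1$. Choose $\beta'<1$ whose threshold exceeds $\ell_1$, and supply extra noise-only samples until there are $\lceil p/\beta'\rceil$ of them. This cannot increase the minimax risk, and (a) now gives the lower bound $\sum_k\sigma_k^2$. The zero estimator gives the upper bound. ∎

### 5.4 Proof of Theorem 3 and Corollary 4

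Use the prior (5.1) with $p'=p$ and fixed $V$, and let $\pi_p$ be the law of $\Lambda$. Write $W=S^{1/2}\widetilde Q$, where $\widetilde Q$ has orthonormal rows. Lebesgue measure is proportional to $\det(S)^{(N-p-1)/2}\,dS\,d\widetilde Q$.

By Lemma 7(ii), $S$ is $\mathrm{Wishart}_p(N-r,I)$ and independent of $\widetilde Q$. The density of $\widetilde Q$ depends only on $\Pi$. So under this prior $W$ and $W^\circ$ have exactly the same law, and the left side in Theorem 3 equals the prior average of $\mathbb EL(W)$. By Lemma 7(i), the prior puts mass $1-\epsilon_p$ on the set in the supremum, where $\epsilon_p\to0$ does not depend on $V$. This proves Theorem 3.

For Corollary 4(a), take $V$ uniform. The prior concentrates on $\mathcal Q_p(\delta,\kappa)$, and the columns of $V$ agree with the $v_k$ of Section 2.1 up to signs and $o(1)$. By the sign symmetry of (5.2), $\mathbb E[v_kv_k^\top\mid W]$ is diagonal in the basis $(\hat v_j)$. Hence
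$$\mathbb E\langle\hat v,v_k\rangle^2\le\mathbb E\max_j\langle\hat v_j,v_k\rangle^2\to q(\ell_k),$$
by Proposition 6(i) and Lemma 8 with $K=1$. Attainment follows from Proposition 6(i).

In (b), the supercritical claim follows from Propositions 5 and 6(i). For the subcritical claim, let $L_p(\ell)$ be the likelihood ratio of the eigenvalues of $B$, at strength $\ell$ against $X=0$. We use the following theorem of Johnstone and Onatski [9, case REG]. For $\gamma<1$ and $\ell'<\ell_*$, under the null, $\log L_p(\cdot)$ converges weakly in $C[0,\ell']$ to a Gaussian process. Its value at $\ell_1$ is $\mathcal N(-\varsigma^2/2,\varsigma^2)$.

The limiting likelihood ratio has mean one. So $L_p(\ell^{(p)})-L_p(\ell_1)\to0$ in $L^1$ whenever $\ell^{(p)}\to\ell_1$. In particular, the Neyman–Pearson test based on $L_p(\ell_1)$ attains the stated power.

Conversely, apply any level-$\mathsf a$ test to $W^\circ$. By Theorem 3 with $\Lambda_0=0$, the new test has level at most $\mathsf a+o(1)$. By Theorem 3 with $\Lambda_0=\ell_1$, its power, averaged over $\pi_p$ and uniform $V$, is at least the worst-case power of the original test minus $o(1)$. For uniform $V$, the likelihood ratio of $\Pi$ is $L_p$, by invariance under $O(n)\times O(m)$. The $L^1$ continuity above and the Neyman–Pearson lemma bound this averaged power by $\Phi(\Phi^{-1}(\mathsf a)+\varsigma)+o(1)$. ∎

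## 6 Discussion and conclusion

The risk of WSC is the exact minimax risk of denoising with noise-only samples, given the parameters $(\ell_k,\sigma_k,\mu)$. The proof identifies two obstructions. The noise may be unusually weak along the signal direction, which hides the spike from every statistic except the row space. The noise in that direction may also leak into the coordinates that matter for the loss. The first obstruction determines $q$, and the second raises the noise factor from $\gamma/q$ to $\nu$.

Minimaxity does not exclude gains at particular covariances, such as those found in [19]. Indeed, our least favorable signals are aligned with special directions of $\Sigma$, so they are not generic in the sense of the random signal model of [6]. We have not determined the minimax mean square error at a fixed finite condition number, nor treated growing rank. The identities in Lemma 7(ii) and (iii) are exact at every rank $r\le\min(p',N-p')$, and may be useful for the latter problem.

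## References

[1] Z. D. Bai and J. W. Silverstein. No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices. *Ann. Probab.* 26, 1998.

[2] Z. D. Bai and J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*. Springer, 2010.

[3] F. Benaych-Georges and R. R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. *Adv. Math.* 227, 2011.

[4] Q. Chen, R. Skerk, J. Barbier, F. Camilli, J. Ma and H. Zhang. Information-theoretic limits for rectangular spiked matrix models with rotationally invariant noise. arXiv:2610.16797, 2026.

[5] M. Gavish and D. L. Donoho. Optimal shrinkage of singular values. *IEEE Trans. Inform. Theory* 63, 2017.

[6] M. Gavish, W. Leeb and E. Romanov. Matrix denoising with partial noise statistics: optimal singular value shrinkage of spiked F-matrices. arXiv:2211.00986, 2022.

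[7] N. Giri, J. Kiefer and C. Stein. Minimax character of Hotelling's $T^2$ test in the simplest case. *Ann. Math. Statist.* 34, 1963.

[8] W. James and C. Stein. Estimation with quadratic loss. *Proc. Fourth Berkeley Symp.* 1, 1961.

[9] I. M. Johnstone and A. Onatski. Testing in high-dimensional spiked models. *Ann. Statist.* 48, 2020.

[10] J. Kiefer and R. Schwartz. Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. *Ann. Math. Statist.* 36, 1965.

[11] W. Leeb and E. Romanov. Optimal spectral shrinkage and PCA with heteroscedastic noise. *IEEE Trans. Inform. Theory* 67, 2021.

[12] M. Lindon. Anytime-valid inference in linear models with clustered outcomes: exact multivariate tests and cluster-robust confidence sequences. arXiv:2610.25613, 2026.

[13] L. Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473, 2017.

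[14] R. J. Muirhead. *Aspects of Multivariate Statistical Theory*. Wiley, 1982.

[15] R. R. Nadakuditi. OptShrink: an algorithm for improved low-rank signal matrix denoising by optimal, data-driven singular value shrinkage. *IEEE Trans. Inform. Theory* 60, 2014.

[16] R. R. Nadakuditi and J. W. Silverstein. Fundamental limit of sample generalized eigenvalue based detection of signals in noise using relatively few signal-bearing and noise-only samples. *IEEE J. Sel. Top. Signal Process.* 4, 2010.

[17] O. V. Salaevskii. Minimax character of Hotelling's $T^2$ test. In *Investigations in Classical Problems of Probability Theory and Mathematical Statistics*, 1971.

[18] K. W. Wachter. The limiting empirical measure of multiple discriminant ratios. *Ann. Statist.* 8, 1980.

[19] Y. Zhang and M. Mondelli. Matrix denoising with doubly heteroscedastic noise: fundamental limits and optimal spectral methods. *NeurIPS*, 2024.

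## Appendix: Proof of Proposition 6

We use the finite-rank perturbation method of [3]. Rotate the rows so that $U$ consists of $(U^\top U)^{1/2}$ on top of a zero block. The first $r$ rows of $W/\sqrt N$ are then
$$x_k=\sqrt{\alpha\ell_k}\,v_k+N^{-1/2}z_k+o(1),$$
with independent standard Gaussian $z_k$ and an error small in norm.

The remaining rows form a pure-noise matrix $Z_0$, with row-space projector $\Pi_0$. Proposition 5 applies to $A=P\Pi_0P$. Put $\mathbf x=[x_1,\dots,x_r]$, $\ \mathbf y=[y_1,\dots,y_r]=P(I-\Pi_0)\mathbf x$ and $\Xi=\mathbf x^\top(I-\Pi_0)\mathbf x$. Then
$$B=A+\mathbf y\,\Xi^{-1}\mathbf y^\top .$$

The matrix $A$ is orthogonally invariant, and $\Pi_0$ is independent of the $z_k$. Concentration of quadratic forms gives $\Xi\to\operatorname{diag}\big((1-c)(1+\alpha\ell_k)\big)$. For $f$ continuous near $[0,\lambda_+]$, it also gives
$$\begin{aligned}
v_j^\top f(A)v_k&\to\delta_{jk}\textstyle\int f\,d\mathsf w,\\
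v_j^\top f(A)y_k&\to\delta_{jk}\sqrt{\alpha\ell_k}\textstyle\int(1-t)f\,d\mathsf w,\\
(Px_j)^\top f(A)y_k&\to\delta_{jk}\,\alpha(1+\ell_k)\textstyle\int(1-t)f\,d\mathsf w,\\
y_j^\top f(A)y_k&\to\delta_{jk}\,\alpha\textstyle\int[\ell_k(1-t)^2+1-t]f\,d\mathsf w .
\end{aligned}\tag{A.1}$$

**Eigenvalues.** For $z\in(\lambda_+,1)$, a Schur complement shows that the number of eigenvalues of $B$ above $z$ equals the number of negative eigenvalues of $\Xi-\mathbf y^\top(z-A)^{-1}\mathbf y$. By (A.1), this matrix tends to $\operatorname{diag}\chi(z,\ell_k)$, where
$$\chi(z,\ell)=1-c-\alpha\big(1+\ell(1-z)\big)\phi(z).$$
The function $\chi$ is strictly increasing in $z$ and strictly decreasing in $\ell$.

Substitution shows that $\phi_\ell=\frac{1+\alpha\ell}{\alpha(1+\ell)}$ solves (4.2) at $z=\lambda(\ell)$, and that
$$1-c-\alpha\lambda(\ell)\phi_\ell^2=\frac{(1-\alpha)D}{\ell(1+\ell)},\qquad \frac{\lambda'(\ell)}{1-\lambda(\ell)}=\frac{\alpha D}{\ell(1+\alpha\ell)H}.\tag{A.2}$$
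The product of the two roots of (4.2) is $(1-c)/(\alpha z)$. So $\phi_\ell$ is the smaller root for $\ell>\ell_*$, and a double root at $\ell_*$. On $[\ell_*,\infty)$, the function $\lambda$ increases from $\lambda_+$ to $1$.

By (4.1), $\chi(\lambda(\ell),\ell)=0$ for $\ell\ge\ell_*$. By monotonicity, $\chi(z,\ell)>0$ when $\ell\le\ell_*$ and $z>\lambda_+$. Together with $B\succeq A$, this proves the eigenvalue limits in (i).

**Eigenvectors.** Fix $k\le r^*$, and write $\ell=\ell_k$, $\lambda=\lambda(\ell)$ and $\tilde v=(\lambda-A)^{-1}y_k$. By (A.1), $(B-\lambda)\tilde v\to0$. The outliers are separated, so $\hat v_k=\tilde v/\|\tilde v\|+o(1)$.

Differentiating the identity $\chi(\lambda(\ell),\ell)=0$ and using (A.2) gives
$$\|\tilde v\|^2\to\partial_z\chi(\lambda,\ell)=\frac{\alpha(1-\lambda)\phi_\ell}{\lambda'(\ell)}=\frac{\alpha\ell\,\phi_\ell^2}{q(\ell)} .$$
The second line of (A.1) now gives $V^\top\hat v_k\to\sqrt q\,\mathbf e_k$, which completes (i). The top block of $Y\hat v_k$ is $\sqrt{N/n}\,\mathbf x^\top\hat v_k$, so the third line gives $\mathbf a_k\to a(\ell)\mathbf e_k$.

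The lower block of $Y\hat v_k$ is $Z_0\hat v_k/\sqrt n$, and $\hat v_k$ is a function of $(\Pi_0,\mathbf x)$. Left rotations of $Z_0$ preserve its law and fix $\Pi_0$. This gives the uniformity and independence of $g_k$, for every $k$.

The Wishart matrix $Z_0Z_0^\top$ is independent of $\Pi_0$. Hence $\|Z_0\hat v_k\|^2$ equals $\hat v_k^\top A\hat v_k$ times a $\chi^2_N$ variable. Since $\hat v_k^\top A\hat v_k=\lambda-\Xi_{kk}/\|\tilde v\|^2+o(1)$, we get
$$b_k^2\to\frac{(1+\ell)\big[(\ell+\gamma)H-(1-c)D\big]}{\ell(1+\alpha\ell)H}=a(\ell)^2\nu(\ell).$$
The last step is the polynomial identity
$$\ell\big[(\ell+\gamma)H-(1-c)D\big]=(1+\alpha\ell)\big[\gamma(1+\ell)H+\beta(\ell+\gamma)\big].$$
This proves (ii).

**Mass near the edge.** Take $z=\lambda_++t$ with $t>0$ small. By the Woodbury formula and (A.1),
$$v_k^\top(z-B)^{-1}v_k\to\frac{\phi(z)-1}{1-z}+\frac{\alpha\ell_k\,\phi(z)^2}{\chi(z,\ell_k)} .$$
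This limit is $O(t^{-1/2})$. Indeed, $\chi(\lambda_+,\ell_k)\ne0$ unless $\ell_k=\ell_*$, and in that case $\chi(z,\ell_*)\asymp\sqrt t$ by (4.2).

The outliers contribute $O(1)$ to the left side, and all other eigenvalues contribute positively. So the indices $j>r^*$ with $\hat\lambda_j\ge\lambda_+-t$ satisfy $\sum_j\langle v_k,\hat v_j\rangle^2\le C\sqrt t$ with probability tending to one. Since $B\succeq A$ and $\mathsf w((\lambda_+-t,\lambda_+])>0$, these indices include all $r^*<j\le\zeta n$ for some $\zeta>0$. This proves (iii). ∎
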